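\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\I{\mathcal{I}}
\def\GKab{G_K^{\mathrm{ab}}}
\def\Af{\mathbb{A}_{K,f}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\PP{\mathfrak{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\KK{\mathbb{K}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Primitive ideal spaces of Bost-Connes $C^*$-algebras]{Primitive ideal spaces and subquotients of Bost-Connes $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

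\begin{abstract}
A number field is known to be determined by its Bost-Connes $C^*$-algebra.
We show that the topology of the primitive ideal space already determines the field, except for $\Q$ and the imaginary quadratic fields, which all have the same space.
Only the maximal and second maximal primitive ideals are needed.
Using $K$-theory, we also show that every number field is determined by any nonzero ideal of its Bost-Connes $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}
The Bost-Connes system $(A_K,\sigma_t)$ of a number field $K$ is a $C^*$-dynamical system built from the class field theory of $K$ (cf.~\cite{BC,LLN}).
Much of the arithmetic of $K$ survives when the time evolution is forgotten.
Takeishi showed that the algebra $A_K$ determines the narrow class number \cite{T1} and the Dedekind zeta function \cite{T2}.
Kubota and Takeishi \cite{KT}, relying on \cite{CdSLMS,CLMS}, then proved that $A_K\cong A_L$ implies $K\cong L$.
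Their invariant consists of the ordered $K$-groups of subquotients indexed by all finite sets of primes, together with the boundary maps between them.

In \cite{T2,KT} the primitive ideal space serves to label the subquotients, and the arithmetic is read off from $K$-theory.
We show that the space itself contains the field.
As in \cite{T2}, let $\I_{1,K}$ and $\I_{2,K}$ be the sets of maximal and second maximal primitive ideals of $A_K$.

\begin{thm}\label{main1}
For number fields $K$ and $L$, the following are equivalent:
\begin{enumerate}
\item $\Prim A_K$ and $\Prim A_L$ are homeomorphic.
\item The subspaces $\I_{1,K}\cup\I_{2,K}$ and $\I_{1,L}\cup\I_{2,L}$ are homeomorphic.
\item Either $K\cong L$, or each of $K,L$ is $\Q$ or an imaginary quadratic field.
\end{enumerate}
\end{thm}

Condition (1) says only that $A_K$ and $A_L$ have isomorphic ideal lattices.
Neither layer in (2) can be omitted (Remark \ref{sharp}).
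Outside the exceptional case, each homeomorphism determines a unique field isomorphism (Theorem \ref{homeo}), and the automorphisms of $A_K$ act on its ideals only through $\Aut(K)$ and the dual action (Corollary \ref{aut}).
This describes the relation between a $*$-isomorphism and the field isomorphism, which is noted in \cite[Section 1.1]{BT} to be missing from \cite{KT}.

Our second theorem has no exceptional fields and uses an arbitrarily small ideal in place of $A_K$.
A subquotient means an ideal of a quotient.

\begin{thm}\label{main2}
Let $K,L$ be number fields.
If some nonzero ideal of $A_K$ is Morita equivalent to a subquotient of $A_L$, then $K\cong L$.
Moreover, every surjective $*$-homomorphism $A_L\to A_K$ is an isomorphism.
\end{thm}

Several ideas below have earlier sources.
A group isomorphism is extracted from the layer of maximal ideals in \cite[Section 4]{T1}, in the presence of the time evolution, and in \cite{BT}, for the algebra $C_0(\Af)\rtimes K^*$.
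Our arithmetic criterion for Theorem \ref{main1} resembles Hoshi's theorem \cite{H} on isomorphisms $K^*\to L^*$ preserving principal units.
Here, however, all groups are known only modulo global units, and the bijection of primes is not known to respect residue characteristics.
We combine Kummer theory with the Chebotarev theorem as in the support problem \cite{CS}, and we compare a map of primes with the embeddings into a Galois closure as in \cite{S}.
The use of boundary maps and of the Toeplitz extension for Theorem \ref{main2} comes from \cite{KT}.

Section \ref{defn} recalls $A_K$ and its primitive ideal space.
In Section \ref{pf} we deduce Theorems \ref{main1} and \ref{main2} from the more precise Theorems \ref{homeo} and \ref{ideal}.

\section{Bost-Connes $C^*$-algebras and their primitive ideals}\label{defn}
Let $\P_K$ be the set of finite primes of $K$, let $J_K$ be the group of fractional ideals, and let $K_+^*$ be the group of totally positive elements.
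Put $E_K=\O_K^*\cap K_+^*$ and $P_K^1=K_+^*/E_K\subset J_K$.
The group $P_K^1$ is free abelian of countably infinite rank, and its index in $J_K$ is the narrow class number $h_K^1$.
The group $E_K$ is finite exactly when $K$ is $\Q$ or imaginary quadratic.

The group $J_K$ acts on $X_K=\Af\times_{\hat{\O}_K^*}\GKab$ by
\[
(a)\cdot[\rho,\alpha]=[\rho a,[a]_K^{-1}\alpha]\qquad(a\in\Af^*),
\]
where $[\,\cdot\,]_K$ is the reciprocity map.
Put $\tilde A_K=C_0(X_K)\rtimes J_K$ and $Y_K=\hat{\O}_K\times_{\hat{\O}_K^*}\GKab$.

\begin{dfn}
The {\it Bost-Connes $C^*$-algebra} of $K$ is the full corner $A_K=1_{Y_K}\tilde A_K1_{Y_K}$.
\end{dfn}

We identify $\Prim A_K$ with $\Prim\tilde A_K$. For $S\subset\P_K$, let
\[
\Gamma_S=\{(a)\mid a\in\overline{K_+^*}\subset\Af^*,\ a_\p=1\text{ for }\p\notin S\}.
\]
Give $2^{\P_K}$ the topology with basis $\{S\mid S\cap F=\emptyset\}$, where $F$ runs over the finite sets.
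The zero set of $[\rho,\alpha]\in X_K$ is $\{\p\mid\rho_\p=0\}$.

\begin{thm}[{\cite[Section 3]{T1}}; see \cite{LR} for $K=\Q$]\label{prim}
Let $x\in X_K$ have zero set $S$.
Its isotropy group is $\Gamma_S$, and its orbit closure consists of the points whose zero set contains $S$.
For $\gamma\in\hat\Gamma_S$, the kernel of the representation induced from $\mathrm{ev}_x\rtimes\gamma$ depends only on $(S,\gamma)$, and this identifies $\Prim A_K$ with the set of all such pairs.
The map
\[
2^{\P_K}\times\hat J_K\to\Prim A_K,\qquad(S,\gamma)\mapsto(S,\gamma|_{\Gamma_S})
\]
is continuous, open and surjective.
\end{thm}

We say that $(S,\gamma)$ lies {\it over} $S$.
The dual action of $\hat J_K$ translates the coordinate $\gamma$.
A primitive ideal is {\it second maximal} if it is not maximal and all primitive ideals strictly containing it are maximal.

\section{Proofs of the Main Theorems}\label{pf}

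\subsection{Arithmetic preliminaries}
A prime $\p$ above $p$ has {\it degree one} if $K_\p=\Q_p$.
For $T\subset\P_K$, let $\overline E_T$ be the closure of $E_K$ in $\O_T^*=\prod_{\p\in T}\O_\p^*$, and put $\Delta_T=\Gamma_{T^c}$.
We write $\overline E_\p$ and $\Delta_\p$ when $T=\{\p\}$.
Since $\hat\O_K^*$ is open in $\Af^*$ and meets $K_+^*$ in $E_K$, we have $\overline{K_+^*}=K_+^*\overline E_{\P_K}$. Therefore
\begin{equation}\label{delta}
\Delta_T=\{(k)\mid k\in K_+^*,\ (k)_{\p\in T}\in\overline E_T\},\qquad\Delta_\emptyset=P_K^1 .
\end{equation}

For finite $T$, let $G_T$ be the Galois group of the maximal abelian extension of $K$ unramified at the finite primes outside $T$.
Let $K(T,\ell)$ be the maximal pro-$\ell$ subextension, and let $J_K^T$ be the group of fractional ideals prime to $T$.
By class field theory \cite[Chapter VI]{N}, the Artin map $J_K^T\to G_T$ has dense image and kernel $\Delta_T$, and there is an exact sequence
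\begin{equation}\label{cft}
1\to\O_T^*/\overline E_T\to G_T\to J_K/P_K^1\to1 .
\end{equation}

\begin{lem}\label{stab}
Let $M\supset K$ be a finite Galois extension of $\Q$, and let $\p\in\P_K$ lie above a rational prime which splits completely in $M$.
The stabilizer of $\p\O_M$ in $\Gal(M/\Q)$ is $\Gal(M/K)$.
In particular, two distinct isomorphisms $K\to L$ differ at every such $\p$.
\end{lem}
\begin{proof}
The group $\Gal(M/\Q)$ acts freely on the primes above $\p\cap\Z$, and those dividing $\p\O_M$ form one orbit of $\Gal(M/K)$.
For the last assertion, extend an automorphism of $K$ which fixes $\p$ to $M$.
\end{proof}

\begin{lem}\label{kummer}
Let $M$ be a number field and $\ell$ an odd prime unramified in $M$.
Let $B\subset M^*$ be a finitely generated subgroup with $B\cap M^{*\ell}=B^\ell$, and let $f\colon B\to\Z/\ell$ be a homomorphism.
Then there are infinitely many primes $\PP$ of $M$ of degree one such that $\ell$ divides $\mathrm N\PP-1$ exactly once and $B\cap M_\PP^{*\ell}=\ker f$.
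\end{lem}
\begin{proof}
Put $M_1=M(\mu_\ell)$ and $M_2=M_1(B^{1/\ell})$.
As $[M_1:M]=\ell-1$, the group $B/B^\ell$ embeds in $M_1^*/M_1^{*\ell}$, so $\Gal(M_2/M_1)=\mathrm{Hom}(B,\mu_\ell)$.
We have $\mu_{\ell^2}\not\subset M_2$.
Otherwise a generator $\zeta$ of $\mu_\ell$ would lie in $BM_1^{*\ell}$.
Applying the element $\zeta\mapsto\zeta^2$ of $\Gal(M_1/M)$ and dividing would give $\zeta\in M_1^{*\ell}$, although $[M(\mu_{\ell^2}):M]=\ell(\ell-1)$.
So some element of $\Gal(M_2(\mu_{\ell^2})/M_1)$ restricts to $b\mapsto\zeta^{f(b)}$ and is nontrivial on $\mu_{\ell^2}$.
By the Chebotarev theorem, it is the Frobenius element of infinitely many primes of $M_1$ of degree one.
Take the primes of $M$ below them.
\end{proof}

The hypothesis on $B$ holds for the group of $\Sigma$-units of $M$, for any finite $\Sigma\subset\P_M$.
Let $R_K$ be the set of primes $\p$ for which $C_\p=\O_\p^*/\overline E_\p$ is finite.

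\begin{lem}\label{rankone}
\begin{enumerate}
\item We have $\p\in R_K$ if and only if $P_K^1/\Delta_\p$ has rank one.
In that case $P_K^1/\Delta_\p=K_\p^*/\overline E_\p$.
Its torsion subgroup is $C_\p$, and $v_\p$ identifies the quotient by $C_\p$ with $\Z$.
\item If $E_K$ is finite, then $R_K=\emptyset$ and $\Delta_T=1$ for all $T\neq\emptyset$.
If $E_K$ is infinite, then $R_K$ contains all primes of degree one.
\item Each $a\neq1$ in $P_K^1$ lies outside $\Delta_\p$ for infinitely many $\p$ of degree one.
In particular, $\Gamma_S=1$ for finite $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{delta} and weak approximation, $P_K^1/\Delta_\p$ is a dense subgroup of $K_\p^*/\overline E_\p$.
If $\p\in R_K$, the latter group is discrete and the assertions follow.
Conversely, if the rank is one, the elements of valuation zero form a dense torsion subgroup of $C_\p$.
Now $C_\p$ is the product of a finite group and a finitely generated $\Z_p$-module, so its torsion subgroup is finite.
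Hence $C_\p$ is finite.

(2) The first assertion follows from \eqref{delta}.
The second holds because an infinite closed subgroup of $\Z_p^*$ is open.

(3) Write $a=(k)$, and choose $\q$ with $v_\q(k)\neq0$.
Apply Lemma \ref{kummer} to a group of $\Sigma$-units containing $k$, a large prime $\ell$, and $f=v_\q\bmod\ell$.
At the resulting primes $\p$, the elements of $\overline E_\p$ are $\ell$-th powers and $k$ is not.
\end{proof}

\begin{rmk}
By \eqref{cft}, $G_{\{\p\}}$ is finite for $\p\in R_K$.
So the index formula in Lemma 3.2 of the 2015 preprint of \cite{T2} has to be corrected for units.
We use neither that lemma nor its consequences.
\end{rmk}

\subsection{Two criteria for isomorphism of fields}
Throughout this subsection, $M$ is a finite Galois extension of $\Q$ containing $K$ and a copy of $L$, and $\tau$ runs over the embeddings $L\to M$.
If $\PP\in\P_M$ and $\q\in\P_L$ have the same residue characteristic, then $\q=\tau^{-1}\PP$ for some $\tau$.

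\begin{prop}\label{crit1}
Suppose that $E_K$ is infinite.
Let $\theta\colon\P_K\to\P_L$ be a bijection and $\varphi\colon P_K^1\to P_L^1$ an isomorphism with $\varphi(\Delta_\p)=\Delta_{\theta\p}$ for all $\p$.
Then there are a unique field isomorphism $\sigma\colon K\to L$ and a unique $\epsilon\in\{\pm1\}$ such that $\varphi(a)=\sigma(a)^\epsilon$ for all $a\in P_K^1$.
Moreover, $\theta\p=\sigma\p$ for $\p\in R_K$.
\end{prop}
\begin{proof}
By Lemma \ref{rankone}, $\theta R_K=R_L$, the group $E_L$ is infinite, and for $\p\in R_K$ the map $\varphi$ induces an isomorphism
\begin{equation}\label{local}
K_\p^*/\overline E_\p\cong L_{\theta\p}^*/\overline E_{\theta\p}.
\end{equation}
In particular, $|C_\p|=|C_{\theta\p}|$ and $v_{\theta\p}\circ\varphi=\pm v_\p$.

\smallskip
{\it Step 1. The map $\theta$ preserves the residue characteristic of all but finitely many $\p\in R_K$.}
Let $\p\in R_K$ lie above a rational prime $p$ unramified in $K$.
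Write $\varphi((p))=(y)$ with $y\in L_+^*$, and put $n=4p$ and $L_n=L(\mu_n,E_L^{1/n})$.
We claim that $y$ is a square in $L_n$.

If it is not, then $y$ is a nonsquare at infinitely many primes of $L_n$ of degree one.
Hence there is a prime $\theta\q$ of $L$ of degree one such that $L_n$ embeds in $L_{\theta\q}$ over $L$, $y$ is not a square in $L_{\theta\q}$, and neither $\q$ nor $\theta\q$ divides $n$.
The field $L_{\theta\q}$ contains $\mu_n$, and $\overline E_{\theta\q}$ consists of $n$-th powers.
So $n$ divides $|C_{\theta\q}|=|C_\q|$.
Since $\q\nmid n$, it follows that $n\mid\mathrm N\q-1$, that is, $\mu_n\subset K_\q$.
As $\sqrt p\in\Q(\mu_n)$, the element $p$ is a square in $K_\q$.
By \eqref{local}, $y$ is a square in $L_{\theta\q}^*/\overline E_{\theta\q}$, and hence in $L_{\theta\q}$.
This contradiction proves the claim.

Since $v_{\theta\p}(y)=\pm1$, the prime $\theta\p$ ramifies in $L(\sqrt y)\subset L_n$.
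Only divisors of $n$ ramify in $L_n/L$, so $\theta\p\mid2p$.
There are finitely many $\p$ with $\theta\p\mid2$, and Step 1 follows.

\smallskip
{\it Step 2. A quadratic identity.}
Let $V=(M^*/E_K)\otimes\Q$, written additively.
For each $a\in P_K^1$, fix totally positive generators $k_a$ of $a$ and $l_a$ of $\varphi(a)$.
Let $x_a,y_a^\tau\in V$ be the classes of $k_a$ and $\tau(l_a)$.
We claim that for some $\tau$,
\begin{equation}\label{quad}
x_ay_b^\tau=x_by_a^\tau\qquad\text{for all }a,b\in P_K^1
\end{equation}
in the symmetric algebra of $V$.

Suppose that for each $\tau$ this fails for a pair $(a_\tau,b_\tau)$.
The product of the differences is a nonzero polynomial, so there is a linear form $f\colon V\to\Q$ with
\[
d_\tau=f(x_{a_\tau})f(y^\tau_{b_\tau})-f(x_{b_\tau})f(y^\tau_{a_\tau})\neq0\qquad\text{for all }\tau.
\]
Let $B$ be a group of $\Sigma$-units of $M$ containing the finitely many elements $k_a$ and $\tau(l_a)$ which occur here.
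After scaling, $f$ takes integer values on $B$.
Choose an odd prime $\ell$ which is unramified in $M$ and divides no $d_\tau$, and apply Lemma \ref{kummer} to $f\bmod\ell$.
By Step 1, one of the resulting primes $\PP$ satisfies $\theta\p=\tau^{-1}\PP$ for some $\tau$, where $\p=\PP\cap K$.
We identify $K_\p$ and $L_{\theta\p}$ with $M_\PP=\Q_p$, the latter through $\tau$.

Since $f(E_K)=0$, the group $\overline E_\p$ lies in $\Z_p^{*\ell}$, which is the unique subgroup of index $\ell$ in $\Z_p^*$.
So $\ell$ divides $|C_\p|=|C_{\theta\p}|$, and $\overline E_{\theta\p}\subset\Z_p^{*\ell}$ as well.
Put $a=a_\tau$ and $b=b_\tau$.
By \eqref{local}, for $i,j\in\Z$ the element $k_a^ik_b^j$ is an $\ell$-th power in $M_\PP$ if and only if $\tau(l_a^il_b^j)$ is.
Thus the linear forms $if(x_a)+jf(x_b)$ and $if(y_a^\tau)+jf(y_b^\tau)$ have the same kernel in $(\Z/\ell)^2$.
Their determinant $d_\tau$ is then divisible by $\ell$, a contradiction.

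\smallskip
{\it Step 3. Construction of $\sigma$.}
Fix $\tau$ satisfying \eqref{quad}.
The map $a\mapsto x_a$ embeds $P_K^1\otimes\Q$ in $V$.
If $x_a$ and $x_b$ are linearly independent, unique factorization gives $y_a^\tau=cx_a$ and $y_b^\tau=cx_b$ for some $c\in\Q$.
As $P_K^1$ has infinite rank, $c$ is independent of $a$ and $b$.
Passing to ideals, we obtain
\[
\tau(\varphi(a))\O_M=(a\O_M)^c\quad\text{in }J_M\otimes\Q .
\]
In particular $c\neq0$, and $J_K\otimes\Q$ and $J_{\tau L}\otimes\Q$ are the same subspace of $J_M\otimes\Q$.
By Lemma \ref{stab}, their pointwise stabilizers are $\Gal(M/K)$ and $\Gal(M/\tau L)$.
Hence $\tau L=K$. Put $\sigma=\tau^{-1}$.
The automorphism $\sigma^{-1}\varphi$ of the free abelian group $P_K^1$ is the $c$-th power map, so $c=\pm1$.
For $\p\in R_K$ we get $v_{\theta\p}=\pm v_{\sigma\p}$ on $P_L^1$, whence $\theta\p=\sigma\p$.
This determines $\sigma$ by Lemma \ref{stab}, and then $\epsilon=c$ is determined too.
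\end{proof}

\begin{prop}\label{crit2}
Let $F\subset\P_K$ and $F'\subset\P_L$ be finite, and let $\theta\colon\P_K\setminus F\to\P_L\setminus F'$ be injective.
Suppose that the following hold for every rational prime $\ell$ and every finite $T\supset F$, where $T'=F'\cup\theta(T\setminus F)$:
\begin{enumerate}
\item[(a)] $K(T,\ell)/K$ is finite if and only if $L(T',\ell)/L$ is finite.
\item[(b)] If they are finite, there is a field $L\subset L'\subset L(T',\ell)$ such that a prime $\p\notin T$ splits completely in $K(T,\ell)$ if and only if $\theta\p$ splits completely in $L'$.
\end{enumerate}
Then there is a unique isomorphism $\sigma\colon K\to L$ with $\theta\p=\sigma\p$ for all $\p\notin F$.
\end{prop}
\begin{proof}
{\it Step 1. Let $p$ split completely in $M$ and lie below no prime of $F$. Then $\p\mid p$ implies $\theta\p\mid p$.}
Let $V$ be the space of continuous homomorphisms $\GKab\to\Q_p$.
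They vanish on $\O_\q^*$ for $\q\nmid p$.
So restriction to the groups $\O_\q^*=\Z_p^*$ with $\q\mid p$ embeds $V$ in $\bigoplus_{\q\mid p}\Q_p$.
By \eqref{cft}, $\Gal(K(T,p)/K)$ is a finitely generated $\Z_p$-module.
It is therefore infinite exactly when $T$ contains the support of a nonzero vector of $V$.

Any subspace of a finite-dimensional coordinate space is spanned by its nonzero vectors of minimal support.
The logarithm of the cyclotomic character has full support, so $\p$ belongs to some minimal support $T_0$.
For $T=F\cup T_0$, the extension $K(T,p)$ is infinite and $K(T\setminus\{\p\},p)$ is finite.
By (a), $L(T',p)$ is infinite and $L(T'\setminus\{\theta\p\},p)$ is finite.
So the pro-$p$ part of $\O_{\theta\p}^*$ is infinite, which means $\theta\p\mid p$.

\smallskip
{\it Step 2. An auxiliary extension.}
Uniqueness follows from Lemma \ref{stab}. Suppose that no isomorphism $K\to L$ induces $\theta$.
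For each isomorphism $\sigma\colon K\to L$, if there are any, choose $\p_\sigma\notin F$ such that $\p'_\sigma=\sigma^{-1}\theta\p_\sigma$ differs from $\p_\sigma$.
We may take the pairs $\{\p_\sigma,\p'_\sigma\}$ to be disjoint.
Indeed, by Lemma \ref{stab} at most one $\sigma$ leaves only finitely many choices, and we treat that one first.
Let $\Sigma$ be the union of the pairs.

Choose a prime $\ell>\max(2,[M:\Q])$ which is unramified in $M$, prime to $h_K^1$, and prime to $\mathrm N\q(\mathrm N\q-1)$ for all $\q$ in $F$ and $F'$.
Let $u_1,\dots,u_r$ be a basis of $E_K$ modulo torsion.
For $\p\in\Sigma$, let $\pi_\p\in K_+^*$ generate $\p^{h_K^1}$.
These elements freely generate an abelian group $B$ of index prime to $\ell$ in the $\Sigma$-units of $K$.
Taking norms from $M$ to $K$ shows that $B\cap M^{*\ell}=B^\ell$.

Define $f_0,\dots,f_r\colon B\to\Z/\ell$ by $f_i(u_i)=1$ for $i\geq1$ and $f_0(\pi_{\p'_\sigma})=1$ for all $\sigma$, all other values on the basis being zero.
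Lemma \ref{kummer} gives a prime of $M$ for each $f_i$. Let $\q_i$ be the prime of $K$ below it.
We choose these primes with distinct residue characteristics, different from those occurring in $F$, $F'$ and $\Sigma$.
Put $T=F\cup\{\q_0,\dots,\q_r\}$ and $K'=K(T,\ell)$.
The extension $K'/K$ is unramified outside the $\q_i$, and \eqref{cft} gives
\[
\Gal(K'/K)\cong\Bigl(\prod_{i=0}^r\O_{\q_i}^*/\O_{\q_i}^{*\ell}\Bigr)\Big/\langle u_1,\dots,u_r\rangle\cong\O_{\q_0}^*/\O_{\q_0}^{*\ell}\cong\Z/\ell .
\]
In particular, $\q_0$ ramifies in $K'$.
The Artin symbol of $(\pi_\p)$ is, up to inversion, the class of $\pi_\p$ in this group.
Hence every $\p_\sigma$ splits in $K'$ and no $\p'_\sigma$ does.

\smallskip
{\it Step 3. Comparison over $M$.}
Take $L'$ as in (b).
We have $L'\neq L$, because infinitely many primes do not split in $K'$.
Put $M_\tau=M\cdot\tau L'$, using any extension of $\tau$ to $L'$.
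Since $\ell\nmid[M:\Q]$, this is a nontrivial abelian $\ell$-extension of $M$, and $[MK':M]=\ell$.
Let $\Omega$ be the compositum of $MK'$ and all the $M_\tau$.

Every $g\in\Gal(\Omega/MK')$ is the Frobenius element of infinitely many primes $\PP$ of $M$ of degree one.
For almost all of them, $\p=\PP\cap K$ lies outside $T$ and splits in $K'$, and $\theta\p=\tau^{-1}\PP$ for some $\tau$ by Step 1.
By (b), $g$ then fixes $M_\tau$.
So the $\ell$-group $\Gal(\Omega/MK')$ is covered by fewer than $\ell$ subgroups $\Gal(\Omega/M_\tau K')$.
By counting elements, one of them is the whole group.
For this $\tau$ we have $M_\tau\subset MK'$, and hence $M_\tau=MK'$.

Let $q$ be the rational prime below $\q_0$, and consider the primes of $M$ above $q$ which ramify in $MK'=M_\tau$.
Since $\ell\nmid[M:\Q]$ and $\q_0$ is the only prime of $T$ above $q$, they are exactly the primes above $\q_0$.
By Step 1, $\theta\q_0$ is the only prime of $T'$ above $q$, so they are also exactly the primes above $\tau\theta\q_0$.
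Lemma \ref{stab} now gives $\tau L=K$.
The group $\Gal(MK'/K)\cong\Gal(M/K)\times\Z/\ell$ has only one normal subgroup of index $\ell$, so $\tau L'=K'$.
Put $\sigma=\tau^{-1}$.
As $\p_\sigma$ splits in $K'$, the prime $\theta\p_\sigma$ splits in $L'$.
Therefore $\p'_\sigma=\tau\theta\p_\sigma$ splits in $K'$, contrary to Step 2.
\end{proof}

\subsection{Homeomorphisms of primitive ideal spaces}
We call $x$ a {\it generization} of $y$, and $y$ a {\it specialization} of $x$, if $y\in\overline{\{x\}}$.
For primitive ideals this means $x\subset y$.
For $S_0\subset\P_K$ and a finite set $F$ disjoint from $S_0$, put
\[
Z(S_0,F)=\{(S,\gamma)\mid S_0\subset S,\ S\cap F=\emptyset,\ \gamma|_{\Gamma_{S_0}}=1\}.
\]
This set is open in $Z(S_0,\emptyset)$.
The first two parts of the next lemma are essentially in \cite[Section 3.2]{T2}.

\begin{lem}\label{top}
\begin{enumerate}
\item $(S',\gamma')$ is a specialization of $(S,\gamma)$ if and only if $S\subset S'$ and $\gamma'|_{\Gamma_S}=\gamma$.
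In particular, $Z(S_0,\emptyset)$ is the closure of $(S_0,1)$.
\item The points over $S$ form a subspace homeomorphic to $\hat\Gamma_S$.
We have $\I_{1,K}=\hat P_K^1$, and the connected components of $\I_{2,K}$ are the spaces $\hat\Delta_\p$.
\item Every neighborhood of $(S_0,1)$ contains some $Z(S_0,F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q$ be the map of Theorem \ref{prim}.
As $Q$ is open and continuous, taking preimages commutes with taking closures, and $Q^{-1}(A)\to A$ is open for every subset $A$.
This gives (1) and the first assertion of (2).
By (1), the maximal ideals are the points over $\P_K$, and the second maximal ones are the points over the sets $\{\p\}^c$.
Each $\hat\Delta_\p$ is connected, since $\Delta_\p$ is torsion-free, and it is cut out of $\I_{2,K}$ by the open condition $\p\notin S$.
For (3), apply the tube lemma to $Q^{-1}(S_0,1)=\{S_0\}\times\Gamma_{S_0}^\perp$.
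\end{proof}

Let $H$ be a countable torsion-free abelian group.
By the theorem of Bohr and van Kampen \cite{vK}, every continuous $w\colon\hat H\to\T$ has the form
\[
w(\gamma)=\gamma(a)e^{2\pi if(\gamma)}
\]
with a unique $a\in H$ and a continuous real function $f$, unique up to an integer constant.
We write $a=\deg w$.
Thus $\deg$ identifies the group of homotopy classes of such maps with $H$.

\begin{prop}\label{affine}
Let $h\colon\I_{1,K}\cup\I_{2,K}\to\I_{1,L}\cup\I_{2,L}$ be a homeomorphism.
Then $h(\hat P_K^1)=\hat P_L^1$, and $h(\hat\Delta_\p)=\hat\Delta_{\theta\p}$ for a bijection $\theta\colon\P_K\to\P_L$.
The isomorphism
\[
\varphi\colon P_K^1\to P_L^1,\qquad\varphi(\deg w)=\deg(w\circ h^{-1}),
\]
satisfies $\varphi(\Delta_\p)=\Delta_{\theta\p}$.
If $E_K$ is infinite, then $h(\gamma)=h(1)\cdot(\gamma\circ\varphi^{-1})$ for all $\gamma\in\hat P_K^1$.
\end{prop}
\begin{proof}
The closed points are those of $\I_{1,K}$, so the first assertion follows from Lemma \ref{top}.
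The only generization of $\gamma\in\hat P_K^1$ in $\hat\Delta_\p$ is $\gamma|_{\Delta_\p}$.
Hence $h(\gamma)|_{\Delta_{\theta\p}}=h(\gamma|_{\Delta_\p})$.
For $a\in P_K^1$, write
\[
h(\gamma)(\varphi(a))=\gamma(a)e^{2\pi if_a(\gamma)}.
\]
If $\varphi(a)\in\Delta_{\theta\p}$, the left side is a continuous function of $\gamma|_{\Delta_\p}$.
By uniqueness of the decomposition, $a\in\Delta_\p$ and $f_a$ factors through $\hat\Delta_\p$.
Together with the same argument for $h^{-1}$, this gives $\varphi(\Delta_\p)=\Delta_{\theta\p}$.

Suppose that $E_K$ is infinite, and fix $b\neq1$ in $P_K^1$.
Since $f_{aa'}-f_a-f_{a'}$ is constant, the Fourier coefficient $a\mapsto\hat f_a(b)$ is a homomorphism $P_K^1\to\mathbb C$.
It vanishes on $\Delta_\p$ whenever $b\notin\Delta_\p$.
By Lemma \ref{rankone}, there are distinct $\p,\q\in R_K$ with $b\notin\Delta_\p\cup\Delta_\q$.
The groups $\Delta_\p$ and $\Delta_\q$ have finite index in $\ker v_\p$ and $\ker v_\q$, and these kernels generate $P_K^1$.
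So the homomorphism vanishes on a subgroup of finite index, and is zero.
As $b\neq1$ was arbitrary, every $f_a$ is constant.
\end{proof}

\subsection{Index maps of profinite actions}\label{index}
Fix $S_0\subset\P_K$ and put $\Gamma=\Gamma_{S_0}$.
Let $X\subset X_K$ be the closed set of points whose zero set contains $S_0$.
The group $\Gamma$ acts trivially on $X$.
The representation in Theorem \ref{prim} factors through $D=C_0(X)\rtimes(J_K/\Gamma)$ exactly when $S\supset S_0$ and $\gamma|_\Gamma=1$.
So $D$ is the quotient of $\tilde A_K$ with $\Prim D=Z(S_0,\emptyset)$.

For a finite set $T$ disjoint from $S_0$, let $X^T$ be the set of points with zero set $T^c$.
Then $D^T=C_0(X^T)\rtimes(J_K/\Gamma)$ is the subquotient of $D$ given by the points over $T^c$.
For $\p\notin S_0\cup T$, the locally closed set $X^T\cup X^{T\cup\{\p\}}$ gives an extension
\[
0\to D^{T\cup\{\p\}}\to D^{T,\p}\to D^T\to0
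\]
with index map $\partial_\p\colon K_1(D^T)\to K_0(D^{T\cup\{\p\}})$.

The points $[\rho,\alpha]\in X^T$ with $\rho_\q=1$ for all $\q\in T$ form a compact open set, which we identify with $G_T$ through $\alpha$.
It meets every orbit.
The ideals in $J_K^T$ act on it by translations through the inverse of the Artin map, and all other ideals move it off itself.
Hence $C(G_T)\rtimes(J_K^T/\Gamma)$ is a full corner of $D^T$ (cf.~\cite[Section 2.3]{KT}).
By a {\it trace} we mean a nonzero densely defined lower semicontinuous trace.
It is finite on projections, and the Haar measure of $G_T$ shows that $D^T$ has one.

For an open subgroup $N\subset G_T$, let $H_N\subset J_K^T$ be its preimage.
Define $j_N\colon C^*(H_N/\Gamma)\to D^T$ by $u_a\mapsto u_a1_N$.
Its image is a full corner of $C(G_T/N)\rtimes(J_K^T/\Gamma)$.
By continuity of $K$-theory, $K_1(D^T)$ is the increasing union of the images of $j_{N*}$ as $N$ shrinks.
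For $\p\notin S_0\cup T$, the valuation $v_\p$ vanishes on $\Gamma$, and $v_\p(H_N)=\Z$ by weak approximation.

\begin{prop}\label{formula}
Let $\tr_\p$ be a trace on $D^{T\cup\{\p\}}$.
There is $\lambda_\p>0$ such that
\[
\tr_{\p*}\partial_\p j_{N*}[w]=-\frac{\lambda_\p}{[G_T:N]}\,v_\p(\deg\det w)
\]
whenever $H_N/\Gamma$ is torsion-free and $w$ is a unitary matrix over $C^*(H_N/\Gamma)$.
\end{prop}
\begin{proof}
Let $\lambda_\p$ be the trace of the full projection $1_{G_{T\cup\{\p\}}}$.
Let $e\in D^{T,\p}$ be the characteristic function of the compact open set of points $[\rho,\alpha]$ such that $\rho_\q=1$ for $\q\in T$, $\rho_\p\in\O_\p$, and the image of $\alpha$ in $G_T$ lies in $N$.
Write $H_N/\Gamma=H_0\times\langle b\rangle$ with $H_0=\ker v_\p$ and $v_\p(b)=1$.

In $eD^{T,\p}e$, the elements $u_ae$ with $a\in H_0$ are unitaries commuting with the isometry $s=u_be$.
They define a $*$-homomorphism $C(\hat H_0)\otimes\mathcal T\to D^{T,\p}$, where $\mathcal T$ is the Toeplitz algebra.
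The projection $e-ss^*$ is the characteristic function of the preimage of $N$ in $G_{T\cup\{\p\}}$.
So the homomorphism maps $C(\hat H_0)\otimes\KK$ into $D^{T\cup\{\p\}}$, and it induces $j_N$ on the quotients.
The cosets of that preimage are permuted transitively by $J_K^{T\cup\{\p\}}$, whence $\tr_\p(e-ss^*)=\lambda_\p/[G_T:N]$.

As $\hat H_0$ is connected, the pullback of $\tr_{\p*}$ to $K_0(C(\hat H_0)\otimes\KK)$ is this constant times the rank.
Evaluating at a point of $\hat H_0$ and applying the Toeplitz index theorem, we find that the index of $w$ has rank $-v_\p(\deg\det w)$.
The formula follows from the naturality of the index map.
\end{proof}

Choose a trace $\tr_\p$ for every $\p\notin S_0\cup T$, and put
\[
\Lambda_T=\{(\tr_{\p*}\partial_\p x)_\p\mid x\in K_1(D^T)\}\subset\prod_{\p\notin S_0\cup T}\R .
\]
Let $\mathrm{pr}_\p$ be the projection of this product onto its $\p$-th coordinate axis, and let $\Z_{(\ell)}$ be the localization of $\Z$ at a prime $\ell$.

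\begin{lem}\label{split}
Suppose that $\Delta_T/\Gamma$ is torsion-free, and let $\p\notin S_0\cup T$.
\begin{enumerate}
\item $K(T,\ell)/K$ is infinite if and only if $\mathrm{pr}_\p\Lambda_T$ is $\ell$-divisible.
\item Suppose that $K(T,\ell)/K$ is finite, and let $K'$ be its largest subextension in which all primes of $S_0$ split completely.
Then $\p$ splits completely in $K'$ if and only if $\mathrm{pr}_\p\Lambda_T\subset\Z_{(\ell)}\Lambda_T$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{cft}, all sufficiently small open subgroups $N$ are torsion-free.
For these, $H_N/\Gamma$ is an extension of a subgroup of $N$ by $\Delta_T/\Gamma$, so it is torsion-free.
Both criteria are unchanged by rescaling the coordinates.
By Proposition \ref{formula}, we may thus assume that
\[
\Lambda_T=\bigcup_N[G_T:N]^{-1}v(H_N),\qquad v=(v_\p)_{\p\notin S_0\cup T},
\]
with $N$ running over the torsion-free open subgroups.
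Then $\mathrm{pr}_\p\Lambda_T=\bigcup_N[G_T:N]^{-1}\Z$, which proves (1).

In (2), put $d=[K(T,\ell):K]$.
The pro-$\ell$ part of each $N$ is finite, hence trivial.
So the $\ell$-part of $[G_T:N]$ is $d$, and $H_N\otimes\Z_{(\ell)}$ is the kernel of $J_K^T\otimes\Z_{(\ell)}\to\Gal(K(T,\ell)/K)$.
Since $v$ forgets the coordinates in $S_0$, we get
\[
\Z_{(\ell)}\Lambda_T=d^{-1}\ker\Bigl(\bigoplus_{\q\notin S_0\cup T}\Z_{(\ell)}\to\Gal(K'/K)\Bigr),
\]
where the $\q$-th basis vector maps to the Frobenius element of $\q$.
The $\Z_{(\ell)}$-span of $\mathrm{pr}_\p\Lambda_T$ is generated by $d^{-1}$ times the $\p$-th basis vector, and (2) follows.
\end{proof}

\subsection{Conclusions}

\begin{thm}\label{homeo}
Suppose that $K$ is neither $\Q$ nor imaginary quadratic, and let $h\colon\I_{1,K}\cup\I_{2,K}\to\I_{1,L}\cup\I_{2,L}$ be a homeomorphism.
Then there is a unique triple consisting of a field isomorphism $\sigma\colon K\to L$, a sign $\epsilon$ and a character $\chi\in\hat P_L^1$ such that
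\[
h(\gamma)=\chi\cdot(\gamma\circ\sigma^{-1})^\epsilon\qquad(\gamma\in\I_{1,K}=\hat P_K^1).
\]
Moreover, $h(\hat\Delta_\p)=\hat\Delta_{\sigma\p}$ for every $\p$ of degree one.
Every triple arises from a homeomorphism $\Prim A_K\to\Prim A_L$.
\end{thm}
\begin{proof}
Combine Propositions \ref{affine} and \ref{crit1}.
For the last assertion, use the map $(S,\gamma)\mapsto(\sigma S,\chi|_{\Gamma_{\sigma S}}\cdot(\gamma\circ\sigma^{-1})^\epsilon)$, which is a homeomorphism by Theorem \ref{prim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A homeomorphism preserves inclusions of primitive ideals, so (1) implies (2).
Theorem \ref{homeo}, applied to $h$ or $h^{-1}$, shows that (2) implies (3).
It remains to prove (1) when $E_K$ and $E_L$ are finite.
Then $\Gamma_S=1$ unless $S$ is the set of all primes, by Lemma \ref{rankone}.
By Theorem \ref{prim}, $\Prim A_K$ is obtained from $2^{\P_K}\times\hat P_K^1$ by collapsing $\{S\}\times\hat P_K^1$ to a point for each $S\neq\P_K$.
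Hence any bijection $\P_K\to\P_L$ and any isomorphism $P_K^1\to P_L^1$ give a homeomorphism.
\end{proof}

\begin{thm}\label{ideal}
Let $I$ be a nonzero ideal of $A_K$, let $B$ be a subquotient of $A_L$, and let $h\colon\Prim I\to\Prim B$ be induced by a Morita equivalence.
There is a unique isomorphism $\sigma\colon K\to L$ with the following property: for some finite sets $F\subset\P_K$ and $S_0\subset\P_L$, the map $h$ sends the points over $S$ to points over $S_0\cup\sigma S$ whenever $S\cap F=\emptyset$.
If $I=A_K$ and $B$ is a quotient of $A_L$, then $\Prim B=\Prim A_L$.
\end{thm}
\begin{proof}
We replace $I$ and $B$ by the corresponding subquotients of $\tilde A_K$ and $\tilde A_L$.
By \cite{BGR}, the Morita equivalence is implemented by an isomorphism $I\otimes\KK\to B\otimes\KK$.
The point $(\emptyset,1)$ is dense in $\Prim A_K$, so it lies in $\Prim I$, and its image $(S_0,\gamma_0)$ is dense in $\Prim B$.
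Applying the dual action, we may assume $\gamma_0=1$.
Being locally closed, $\Prim B$ is open in its closure $Z(S_0,\emptyset)$.
By Lemma \ref{top}, we have $Z(\emptyset,F)\subset\Prim I$ for some finite $F$.

The set $h(Z(\emptyset,F))$ is open in $Z(S_0,\emptyset)$, so it is stable under generization inside $Z(S_0,\emptyset)$.
A point of $Z(S_0,\emptyset)$ over $S'$ has exactly one generization over each set between $S_0$ and $S'$, and no others in $Z(S_0,\emptyset)$.
For $\p\notin F$, let $x_\p$ be the unique point over $\{\p\}$ (Lemma \ref{rankone}).
It has exactly two generizations, so $h(x_\p)$ lies over $S_0\cup\{\theta\p\}$ for some prime $\theta\p\notin S_0$.
Any two of the $x_\p$ have a common specialization in $Z(\emptyset,F)$, whereas distinct points over the same set have none.
Hence $\theta$ is injective.
Now let $x\in Z(\emptyset,F)$ lie over $S$.
Among its generizations, those which themselves have exactly two generizations are the $x_\p$ with $\p\in S$.
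Therefore $h(x)$ lies over $S_0\cup\theta S$.

By Lemma \ref{top}, there is a finite $F'$ with $Z(S_0,F')\subset h(Z(\emptyset,F))$.
Replace $F$ by $F\cup\theta^{-1}F'$.
Then $h(Z(\emptyset,F))=Z(S_0,F')$, and
\[
\theta\colon\P_K\setminus F\to\P_L\setminus(S_0\cup F')
\]
is bijective.

We apply Section \ref{index} to $K$ with the empty set, and to $L$ with the set $S_0$.
Let $T\supset F$ be finite and put $T'=F'\cup\theta(T\setminus F)$.
The map $h$ sends the points over $T^c$ onto the points of $Z(S_0,\emptyset)$ over $(T')^c$.
So the dual of $\Delta_{T'}/\Gamma_{S_0}$ is homeomorphic to the connected space $\hat\Delta_T$, and $\Delta_{T'}/\Gamma_{S_0}$ is torsion-free.
After stabilization, our isomorphism identifies $D_K^T$ with $D_L^{T'}$, and the extension $D_K^{T,\p}$ with $D_L^{T',\theta\p}$ for each $\p\notin T$.
Choose traces on the side of $K$ and transport them to the side of $L$.
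Then $\Lambda_T=\Lambda_{T'}$ when the coordinates are matched by $\theta$.

Lemma \ref{split} now gives conditions (a) and (b) of Proposition \ref{crit2}.
Thus $\theta$ is induced by an isomorphism $\sigma\colon K\to L$, and $S_0\cup F'=\sigma F$ is finite.
Uniqueness follows from Lemma \ref{stab}.
If $I=A_K$ and $B$ is a quotient, then $\Prim B=Z(S_0,\emptyset)$, and we may take $F=F'=\emptyset$ above.
This forces $S_0=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is contained in Theorem \ref{ideal}.
For the second, apply that theorem to $I=A_K$ and to the quotient of $A_L$ by the kernel.
The kernel lies in every primitive ideal of $A_L$, so it is zero.
\end{proof}

\begin{cor}\label{aut}
Suppose that $K$ is neither $\Q$ nor imaginary quadratic.
The homeomorphisms $\Prim A_K\to\Prim A_L$ induced by $*$-isomorphisms are exactly the maps
\[
(S,\gamma)\mapsto(\sigma S,\ \chi|_{\Gamma_{\sigma S}}\cdot(\gamma\circ\sigma^{-1})),
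\]
where $\sigma\colon K\to L$ is an isomorphism and $\chi\in\hat P_L^1$.
In particular, the image of $\Aut(A_K)$ in the homeomorphism group of $\Prim A_K$ is $\hat P_K^1\rtimes\Aut(K)$.
\end{cor}
\begin{proof}
These maps are induced by field isomorphisms followed by the dual action.
Conversely, let $h$ be induced by a $*$-isomorphism.
Take $\theta$, $\varphi=\sigma^\epsilon$ and $\chi$ from Proposition \ref{affine} and Theorem \ref{homeo}.
We use Section \ref{index} with $S_0=T=\emptyset$ and $N=1$, so that $j_N$ identifies $C(\hat P_K^1)$ with a full corner of $D^\emptyset$.
The induced isomorphism $C(\hat P_K^1)\otimes\KK\to C(\hat P_L^1)\otimes\KK$ covers $h$.
It therefore sends $u_a\otimes e_{11}$ to $(u_a\circ h^{-1})e'$, where $e'$ is a projection of rank one at each point.
So the image of $[u_a]$ in $K_1$ is represented by a unitary $w$ with $\deg\det w=\varphi(a)$.

By Proposition \ref{formula}, $v_{\theta\p}\circ\varphi$ is a positive multiple of $v_\p$ for every $\p$.
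Hence $\epsilon=1$ and $\theta\p=\sigma\p$ for all $\p$.
Thus $h$ has the stated form on $\I_{1,K}\cup\I_{2,K}$.
By Lemma \ref{top}, each point of $\Prim A_K$ is determined by its specializations in this subspace, which completes the proof.
\end{proof}

\begin{rmk}\label{sharp}
Both layers are needed in Theorem \ref{main1}.
The space $\I_{1,K}$ is always homeomorphic to $\T^\infty$.
For every real quadratic field, $\I_{2,K}$ is a disjoint union of countably many copies of $\T^\infty$, because every $\Delta_\p$ has infinite rank.
For $\p$ of degree one this follows from Lemma \ref{rankone}.
For the other primes, $\overline E_\p$ has finite index in the one-dimensional group of elements of norm one in $K_\p$.
It thus contains a subgroup of finite index of the elements of norm one in $K_+^*$.
\end{rmk}

\begin{rmk}
The restriction to degree one in Theorem \ref{homeo} cannot be dropped, even for homeomorphisms of the whole space.
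Let $K$ be a non-Galois quartic CM field.
Its units are real: otherwise some unit would satisfy $\bar u=-u$, and $u^2$ would be an element of norm one in the real quadratic subfield, making $K$ Galois.
The Galois group of the normal closure consists of all permutations of the embeddings $\iota_1,\bar\iota_1,\iota_2,\bar\iota_2$ which commute with conjugation.
Take a rational prime with Frobenius element $(\iota_1\,\iota_2)(\bar\iota_1\,\bar\iota_2)$.
It decomposes as $\p\bar\p$, with local norms $\iota_1\iota_2$ and $\bar\iota_1\bar\iota_2$.

If $k\in K^*$ lies in $\overline E_\p$ or in $\overline E_{\bar\p}$, then $\iota_1(k)\iota_2(k)=\pm1$.
Applying the transposition $(\iota_2\,\bar\iota_2)$ shows that $k$ is real.
Hence a sequence of units converges to $k$ at $\p$ if and only if it does so at $\bar\p$.
By \eqref{delta}, the transposition $\theta$ of $\p$ and $\bar\p$ satisfies $\Gamma_{\theta S}=\Gamma_S$ for all $S$.
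So $(S,\gamma)\mapsto(\theta S,\gamma)$ is a homeomorphism which fixes $\I_{1,K}$ pointwise and exchanges $\hat\Delta_\p$ with $\hat\Delta_{\bar\p}$.
By Corollary \ref{aut}, it is not induced by an automorphism of $A_K$.
\end{rmk}

The last remark leaves a question: for a given field $K$, which permutations of $\P_K$ preserve all the groups $\Gamma_S$?
When $E_K$ is infinite, Proposition \ref{crit1} shows that they fix $R_K$ pointwise.

\end{document}
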